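\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}

\def\R{{\mathbb R}}
\def\X{{\mathcal X}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\om{\omega}
\def\eps{\epsilon}
\def\la{\lambda}

\begin{document}

\title{RAAGs in Ham via linked annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $\Ga$ is a finite simplicial graph. Its right-angled Artin group (RAAG) $G_\Ga$ has one generator $g_v$ for each vertex $v$, subject to the relations
$$
g_vg_w=g_wg_v \quad \hbox{whenever $v$ and $w$ are \emph{not} adjacent in $\Ga$.}
$$
This is the convention of \cite{Kapovich}, in which edges record the failure to commute. We write $Ham(M,\om)$ for the group of compactly supported $C^\infty$ Hamiltonian diffeomorphisms of a symplectic manifold $(M,\om)$. The sphere $S^2$ carries any area form and the plane $\R^2$ carries the Euclidean one; in these two cases the form is dropped from the notation.

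The purpose of this note is to give a short and elementary proof of the following theorem of M.~Kapovich \cite{Kapovich}.

\begin{thm}\label{main}
Let $\Ga$ be a finite graph. There is an injective homomorphism $G_\Ga\to Ham(S^2)$ whose image acts as the identity on some closed disk in $S^2$.
\end{thm}

As in \cite{Kapovich}, the construction also works in higher dimensions; this is explained in the last section.

\begin{cor}\label{c:main}
If $(M,\om)$ is a symplectic manifold of positive dimension, then $Ham(M,\om)$ contains a copy of $G_\Ga$ for each finite graph $\Ga$.
\end{cor}

Kapovich starts with an action on a surface of higher genus, which is faithful by a theorem of L.~Funar on Dehn twists \cite{Funar}. He then lifts it to the hyperbolic plane, changes the area form, and smooths the result by an approximation argument. S.~Kim and T.~Koberda \cite{KK} removed the analysis by embedding $G_\Ga$ in the RAAG of a finite tree, and E.-K.~Lee and S.-J.~Lee \cite{LL} simplified and sharpened that embedding. This route, the shortest previous one known to us, still needs a second injectivity theorem, to show that the RAAG of a tree acts faithfully on the disk. That theorem is proved in the mapping class group of a punctured surface, see J.~Crisp and B.~Wiest \cite{CW2}, or \cite{CLM,Funar,Koberda}.

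Here one induction (Proposition \ref{key}) replaces both injectivity theorems. It uses no intermediate RAAG, no solution of the word problem, and no punctures, isotopies or mapping class groups. Its only topological input is the intermediate value theorem.

\medskip
{\bf Outline of the proof.} Theorem \ref{main} follows by rescaling (\S\ref{sphere}) from a statement about the plane:

\begin{thm}\label{plane}
There are a homomorphism $\rho: G_\Ga\to Ham(\R^2)$ and a round circle $C\subset\R^2$ such that $\rho(g)(C)\ne C$ for all $g\ne 1$.
\end{thm}

{\bf Step 1} (The tree). The simple paths in $\Ga$ are the vertices of a finite tree $T$. Each nonempty path is labeled by its last vertex.

{\bf Step 2} (The annuli). We draw $T$ in the plane as a system of linked round annuli, and let $g_v$ twist all the annuli labeled $v$. A twist turns a curve which crosses an annulus into a curve which runs around it, and therefore crosses all the neighboring annuli.

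{\bf Step 3} (Ping-pong). Let $C$ be the core of the annulus at the root of $T$. A reduced word passes a piece of $C$ from annulus to annulus, down the tree and back. The piece returns lying \emph{across} the root annulus, so $C$ has moved.

\medskip
Several of the ingredients come from earlier work. Sending a generator to the product of its lifts to a tree is the idea of Kim and Koberda \cite{KK}; for finite covers and orbi-covers it appears in \cite{CW1} and \cite[\S 2]{Kapovich}. Trees of simple paths are familiar in combinatorics \cite{Godsil}. The recursion in Step 3, which cuts a word at the occurrences of $v$ and passes to a neighbor of $v$, is the one that Lee and Lee \cite[\S 2]{LL} use to rule out cancellations. Crisp and Wiest \cite[\S 2]{CW2} follow curve diagrams, taken up to isotopy and in minimal position, through intersections of annuli. For two annuli, the stretching in Step 2 is standard in the theory of linked twist maps \cite{Devaney,PPZ}. Our contribution is to run the recursion directly on actual curves in the plane, which makes the rest of the machinery unnecessary. No result of these papers is used below. We do not recover the quasi-isometric estimates of \cite{CW2,KK}.

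\medskip
{\bf Questions.} If $\Ga$ has $m$ vertices, our construction uses fewer than $e\cdot m!$ annuli. Lee and Lee \cite{LL} obtain trees with at most $m2^{m-1}$ vertices, and they show that exponential size is unavoidable for embeddings induced by immersions of trees in $\Ga$.

\begin{question}
Does $G_\Ga$ always act faithfully on the plane in such a way that each generator is a product of Hamiltonian twists in disjoint annuli, with the total number of annuli bounded by a polynomial in $m$?
\end{question}

\section{Reduced words and the tree of paths}\label{words}

{\bf Reduced words.} A {\em word} of {\em length} $m$ is an expression
$$
W=g_{v_m}^{k_m}\cdots g_{v_1}^{k_1}
$$
with nonzero integer exponents; the vertices $v_i$ are said to {\em occur} in $W$. Call $W$ {\em reduced} if between any two occurrences of the same vertex $v$ there is an occurrence of a neighbor of $v$. A block of consecutive factors of a reduced word is again reduced.

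Every $g\ne 1$ in $G_\Ga$ is represented by a nonempty reduced word, namely by any word of least length. Indeed, two powers of $g_v$ with no neighbor of $v$ between them can be slid together and merged, and this shortens the word.

\medskip
{\bf The tree of paths.} By a {\em path} we mean a sequence $p=(v_1,\dots,v_m)$, $m\ge 0$, of {\em distinct} vertices of $\Ga$ in which consecutive terms are adjacent. The {\em label} of a nonempty path is its last term; the empty path $\emptyset$ has no label. We write $pv$ for the sequence $p$ followed by $v$.

Let $T$ be the graph whose vertices are the paths, with an edge from $p$ to $pv$ whenever $pv$ is a path. It is a finite tree with root $\emptyset$. If two nonempty paths are adjacent in $T$, then their labels are adjacent in $\Ga$ and, in particular, distinct.

\section{Basic facts about round annuli}\label{annuli}

{\bf Linked annuli.} In polar coordinates $(r,\theta)$ about its center, a {\em round annulus} is a set
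$$
A=\{R-\eps\le r\le R+\eps\}, \qquad 0<\eps<R.
$$
Its {\em core} is the circle $r=R$, its {\em inside} is $\{r<R-\eps\}$ and its {\em outside} is $\{r>R+\eps\}$. Two round annuli $A,B$ with distinct centers are {\em linked} if the line $L$ through the centers meets them in four pairwise disjoint segments, which belong alternately to $A$ and to $B$. In this case:

\begin{itemize}
\item[(L1)] $A\cap B$ is disjoint from $L$.
\item[(L2)] Of the two radial segments of $A$ on $L$, one lies inside $B$ and the other lies outside $B$.
\end{itemize}

\begin{lem}\label{draw}
Given a finite tree, there are round annuli $A_p$, one for each vertex $p$, such that for $p\ne q$ the annuli $A_p,A_q$ are linked if $p,q$ are adjacent and are disjoint otherwise.
\end{lem}

\begin{proof}
Order the vertices so that each vertex $q$ after the first is adjacent to exactly one earlier vertex $p$. We choose the cores $C_q$ in this order, the first one arbitrarily. Center $C_q$ at a point of $C_p$ which lies on no other earlier circle. Take its radius $r$ to be less than the radius $R$ of $C_p$, and so small that $C_q$ misses the other earlier circles. The line through the two centers meets $C_p$ and $C_q$ alternately, at points with coordinates
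$$
-R<R-r<R<R+r.
$$
Once all the circles are chosen, let $A_p$ be the closed $\eps$-neighborhood of $C_p$, with $\eps>0$ sufficiently small.
\end{proof}

{\bf Twists.} For a round annulus $A$ as above, choose a smooth function $h(r)$ supported in $(R-\eps,R+\eps)$ with $h'(R)=-3\pi R$, and let $H_A=h(r):\R^2\to\R$. The area form is $r\,dr\wedge d\theta$, so the Hamiltonian vector field of $H_A$ is $\varphi(r)\,\partial/\partial\theta$, where $\varphi(r)=-h'(r)/r$. Its time-$1$ map is the {\em twist}
$$
f_A(r,\theta)=(r,\theta+\varphi(r)), \qquad \varphi(R\pm\eps)=0,\quad \varphi(R)=3\pi.
$$
It preserves $A$ and is the identity off $A$.

\medskip
{\bf Crossings.} A {\em curve} is a continuous map of a compact interval to the plane; we use the same word for its image.

\begin{dfn}
For linked annuli $A,B$, let $\X(A,B)$ be the family of those subsets of $\R^2$ which contain a curve lying in $A\cap B$ and joining the two boundary circles of $B$.
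\end{dfn}

Informally, these are the sets which run along $A$ and across $B$. A curve which meets both the inside and the outside of $B$ has a subcurve in $B$ joining the two boundary circles. Hence (L2) gives:

\begin{itemize}
\item[($*$)] A curve in $A$ which meets every radial segment of $A$ belongs to $\X(A,B)$ for every $B$ linked with $A$.
\end{itemize}

\begin{lem}\label{twist}
Let $A$ be linked with $B$ and with $B'$, where $B=B'$ is allowed. For every integer $k\ne0$, the map $f_A^k$ sends $\X(B,A)$ into $\X(A,B')$.
\end{lem}

\begin{proof}
Let $\ga$ be a curve in $A\cap B$ joining the two boundary circles of $A$. Write $\ga(t)=(r(t),\theta(t))$ in polar coordinates about the center of $A$, with $\theta$ continuous. By (L1), $\ga$ misses a line through this center, so any two values of $\theta$ differ by less than $\pi$.

The curve $f_A^k\circ\ga$ lies in $A$ and has polar angle $\theta(t)+k\varphi(r(t))$. The function $\varphi(r(t))$ takes both the values $0$ and $3\pi$, since $\ga$ meets the boundary and the core of $A$. So the polar angle of $f_A^k\circ\ga$ takes two values which differ by more than $3\pi|k|-\pi\ge 2\pi$. This curve therefore meets every radial segment of $A$, and ($*$) applies.
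\end{proof}

\section{Proof of Theorem \ref{plane}}

{\bf The homomorphism.} Apply Lemma \ref{draw} to the tree of paths $T$. For adjacent $p,q\in T$ put $\X(p,q)=\X(A_p,A_q)$. For a vertex $v$ of $\Ga$, let $H_v$ be the sum of the functions $H_{A_q}$ over all paths $q$ labeled $v$, and let $\rho(g_v)$ be the time-$1$ map of $H_v$.

Two distinct labeled annuli can meet only if their labels are adjacent in $\Ga$. Thus the annuli labeled $v$ are pairwise disjoint, and $\rho(g_v)$ is the product of the twists in them. For the same reason, $H_v$ and $H_w$ have disjoint supports when $v\ne w$ are not adjacent, so that $\rho(g_v)$ and $\rho(g_w)$ commute. We obtain a homomorphism
$$
\rho: G_\Ga\to Ham(\R^2).
$$
The ping-pong has two rules.

\begin{itemize}
\item[(a)] If $q$ is labeled $v$ and $s,s'$ are neighbors of $q$ in $T$ (possibly equal), then $\rho(g_v^k)$ sends $\X(s,q)$ into $\X(q,s')$ for all $k\ne 0$.

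\item[(b)] If $p,q$ are adjacent in $T$ and neither is labeled $u$, then $\rho(g_u)$ fixes $A_p\cap A_q$ pointwise. Hence all its powers preserve $\X(p,q)$ and $\X(q,p)$.
\end{itemize}

Rule (a) is Lemma \ref{twist}, because $\rho(g_v^k)$ agrees with $f_{A_q}^k$ on $A_q$. Rule (b) holds because a third annulus meeting $A_p\cap A_q$ would give a triangle in the tree $T$.

\medskip
{\bf The induction.}

\begin{prop}\label{key}
Let $q=pv$ be a path, and let $W$ be a reduced word in which $v$ occurs but no vertex of $p$ occurs. Then $\rho(W)$ sends $\X(p,q)$ into $\X(q,p)$.
\end{prop}

\begin{proof}
We use induction on the length of $W$, for all $p$ and $v$ at once. Cut $W$ at the occurrences of $v$:
$$
W=W_n\,g_v^{k_n}\,W_{n-1}\cdots W_1\,g_v^{k_1}\,W_0, \qquad n\ge1.
$$
The words $W_i$ are reduced and shorter than $W$, and no vertex of $q$ occurs in them. By (b), $\rho(W_0)$ preserves $\X(p,q)$ and $\rho(W_n)$ preserves $\X(q,p)$.

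Let $0<i<n$. Since $W$ is reduced, some neighbor $w_i$ of $v$ occurs in $W_i$. It is not a vertex of $q$, so $q_i:=qw_i$ is a path. The induction hypothesis applies to $q_i$ and $W_i$, and shows that
$$
\rho(W_i) \hbox{ sends } \X(q,q_i) \hbox{ into } \X(q_i,q), \qquad 0<i<n.
$$
Put $q_0=q_n=p$. All the $q_i$ are neighbors of $q$ in $T$, so by (a),
$$
\rho(g_v^{k_i}) \hbox{ sends } \X(q_{i-1},q) \hbox{ into } \X(q,q_i), \qquad 1\le i\le n.
$$
Applying the factors of $W$ from right to left, we get
\begin{multline*}
\X(p,q)\xrightarrow{\,W_0\,}\X(p,q)\xrightarrow{\,g_v^{k_1}\,}\X(q,q_1)
\xrightarrow{\,W_1\,}\X(q_1,q)\xrightarrow{\,g_v^{k_2}\,}\cdots\\
\cdots\xrightarrow{\,W_{n-1}\,}\X(q_{n-1},q)\xrightarrow{\,g_v^{k_n}\,}\X(q,p)\xrightarrow{\,W_n\,}\X(q,p).
\end{multline*}
When $n=1$ the induction hypothesis is not used, and this covers words of length $1$.
\end{proof}

Now let $C$ be the core of $A_\emptyset$ and let $g\ne1$. Represent $g$ by a reduced word, choose a vertex $v$ occurring in it, and let $q=(v)$. By ($*$), $C\in\X(\emptyset,q)$. Proposition \ref{key} with $p=\emptyset$ gives $\rho(g)(C)\in\X(q,\emptyset)$. In particular, $\rho(g)(C)$ meets the boundary of $A_\emptyset$. The circle $C$ does not, so $\rho(g)(C)\ne C$. Theorem \ref{plane} is proved. \qed

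\section{From the plane to closed manifolds and beyond}\label{sphere}

Conjugating $\rho$ by the homothety $z\mapsto\la z$ replaces $H_v(z)$ by $\la^2H_v(z/\la)$. We may therefore assume that all the $H_v$ are supported in any prescribed open disk $D$ centered at the origin. By Theorem \ref{plane}, $G_\Ga$ then acts faithfully on $D$.

\medskip
{\bf The sphere.} {\em Proof of Theorem \ref{main}.} Use a Darboux chart to identify a small disk $D$, preserving area, with an open subset of $S^2$ whose complement contains a closed disk. Extend the functions $H_v$ by zero. Their time-$1$ maps lie in $Ham(S^2)$, agree with $\rho(g_v)$ on $D$, and are the identity elsewhere. They define the required embedding. \qed

\medskip
{\bf Higher-dimensional symplectic manifolds.} {\em Proof of Corollary \ref{c:main}.} We use the cutoff argument of \cite{Kapovich}. Let $\dim M=2n$. A Darboux chart contains a product $D\times D'$ of small open balls about the origins of $\R^2$ and $\R^{2n-2}$. Choose a smooth compactly supported function $\chi$ on $D'$ which equals $1$ near $0$. Put
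$$
K_v(z,y)=H_v(z)\chi(y),
$$
and extend $K_v$ by zero to $M$. If $v\ne w$ are not adjacent, then $K_v$ and $K_w$ have disjoint supports. So the time-$1$ maps of the $K_v$ define a homomorphism $G_\Ga\to Ham(M,\om)$. Along $D\times\{0\}$, the Hamiltonian vector field of $K_v$ is that of $H_v$. Hence $G_\Ga$ preserves $D\times\{0\}$ and acts on it by $\rho$, which is faithful. \qed

\end{document}
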